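\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\dt{\Delta t}
\def\ut{\tilde u}
\def\et{\tilde e}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}

\begin{document}

\title{Stability and convergence analysis of the Ikonen--Toivanen splitting for obstacle problems and American options}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ikonen--Toivanen splitting replaces the complementarity problem in each implicit time step of a parabolic obstacle problem by one linear solve and a pointwise update. Its known error estimates rely on time regularity of the Lagrange multiplier, although the multiplier jumps across the moving free boundary. We analyze the backward Euler version of the scheme without such an assumption, for every monotone space discretization. We prove a pointwise bound for the computed multiplier and deduce that the splitting error after $N$ steps is $\mathcal{O}(\dt\log N)$ in the maximum norm, uniformly in the mesh and with no restriction on the time step. An example shows that this rate is sharp in the class considered. For American options we also obtain the rate $\dt\sqrt{\log N}$ in the energy norm, and first-order convergence of the price, up to logarithms, for payoffs with kinks in any number of assets.
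\end{abstract}

\section{Introduction}

Parabolic obstacle problems describe phase change, optimal stopping and, in particular, the price of American options \cite{JLL}. Their time discretizations are either monolithic or split. A monolithic implicit scheme leads to a linear complementarity problem at every step. In one dimension this problem can often be solved directly \cite{BS}, but in general it requires an inner iteration, such as the penalty iteration of \cite{FV}. Monolithic schemes are well understood. The backward Euler method has order one in the energy norm for regular data \cite{NSV}, and rates in the maximum norm follow from the comparison principle \cite{Jak}.

Ikonen and Toivanen \cite{IT04,IT09} proposed a splitting with no inner iteration. The linear equation is loaded with the Lagrange multiplier of the previous step, and the solution and the multiplier are then corrected node by node. The method is of Douglas--Rachford type \cite{LM}. It has become a standard tool for options on several assets, with stochastic volatility or with jumps \cite{HH,HV,BH}, and the same construction is used to preserve positivity in parabolic equations \cite{ChengShen}.

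The analysis of the splitting is much less complete. Its accuracy was studied in \cite{IT09}. For the backward Euler version and a dissipative matrix, Haentjens and in 't Hout \cite{HH} bounded the difference between the split and the monolithic solution, in a weighted Euclidean norm $|\cdot|$, by
\begin{equation}\label{known}
\dt\Big(|\Lambda^1|+\sum_{n=2}^N|\Lambda^n-\Lambda^{n-1}|\Big),
\end{equation}
where $\Lambda^n$ is the monolithic multiplier. First order follows if the bracket is assumed to be bounded. Chen and Shen \cite{ChenShen} proved energy stability of the backward Euler and BDF2 versions, and an error estimate for the former under regularity assumptions. The difficulty is that the multiplier is discontinuous at the free boundary. If the boundary moves a distance of order $\dt$ per step and the mesh resolves this motion, each increment in \eqref{known} has size $\dt^{1/2}$, and \eqref{known} gives order $1/2$. In the maximum norm the increments are of order one. Moreover, the splitting does not preserve order, so the theory of monotone schemes does not apply to it. To our knowledge, it has remained open whether the splitting is first-order accurate uniformly in the mesh.

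We answer this question by starting from an idea that Buka\v{c} and Muha \cite{BM} used for fluid-structure interaction. In the scheme they study, one sub-problem is loaded with the full interface stress of the previous step. They view that scheme as the monolithic one with a kinematic condition perturbed by a stress increment, and they prove stability by letting the increments telescope. The Ikonen--Toivanen scheme has the same structure, with the multiplier in place of the stress. The new step here is to make the increments telescope \emph{at each node}, after applying a resolvent whose parameter changes from one time level to the next. This bounds the multiplier pointwise by the data (Theorem~\ref{thm:stab}), and the bound takes the place of time regularity.

Our main result is Theorem~\ref{thm:main}. For every monotone space discretization, the splitting error in the maximum norm is at most $C\dt\log N$ times the size of the negative part of the forcing, where $C$ is an absolute constant. Theorem~\ref{thm:sharp} shows that the logarithm cannot be removed from this statement, even for a time-independent obstacle. We treat the backward Euler version with a constant step. The Crank--Nicolson, BDF2 and ADI versions and non-monotone discretizations are not covered.

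Section~2 states the problem and the monolithic scheme. Section~3 presents the splitting and relates it to the scheme of \cite{BM}. Stability is proved in Section~4 and the main error estimate in Section~5. Section~6 contains, for American options, an energy estimate and a bound for the total time discretization error. Section~7 verifies the hypotheses for the Black--Scholes model and proves sharpness, and Section~8 concludes.

\section{Description of the problem}

We consider a problem that is already discrete in space. Let $\mathcal X$ be a finite or countable set of nodes. Grid functions are bounded real functions on $\mathcal X$, and $\|\cdot\|$ denotes the supremum norm and the induced operator norm. Products and inequalities are understood nodewise, and $v^\pm=\max(\pm v,0)$. The spatial operator is
\begin{equation}\label{A}
(Av)(x)=r(x)v(x)+\sum_{y\ne x}q(x,y)\big(v(x)-v(y)\big),\qquad r\ge0,\quad q\ge0,
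\end{equation}
with $\omega:=\sup_x\big(r(x)+\sum_{y\ne x} q(x,y)\big)<\infty$. For finite $\mathcal X$, this means that $A$ has nonpositive off-diagonal entries and nonnegative row sums. Monotone discretizations of convection-diffusion and jump operators, possibly degenerate, have this form. None of our constants depends on $\omega$, which is of order $h^{-2}$ for a diffusion on a mesh of size $h$.

The obstacle problem reads: given $f$ and $u^0\ge0$, find $u$ and $\lambda$ such that
\begin{equation}\label{obst}
u'+Au=f+\lambda,\qquad u\ge0,\quad\lambda\ge0,\quad u\lambda=0\quad\text{on }(0,T),\qquad u(0)=u^0.
\end{equation}
If $g$ is the payoff of an American option and $t$ is the time to maturity, then the price is $g+u(t)$, where
\begin{equation}\label{amer}
f=-Ag,\qquad u^0=0.
\end{equation}

Let $N\ge2$, $\dt=T/N$, $t_n=n\dt$, $f^n=f(t_n)$ and $d_tv^n=(v^n-v^{n-1})/\dt$. The data enter our main estimate only through
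\[
b:=\max_{1\le n\le N}\|(f^n)^-\|.
\]

\begin{remark}\label{rem:kink}
A convex kink in the payoff makes $f^+$ unbounded as $h\to0$, but it does not affect $b$. Indeed, if $g=\max_ig_i$ and $g(x)=g_i(x)$, then \eqref{A} gives $(Ag)(x)\le(Ag_i)(x)$.
\end{remark}

\subsection{The monolithic scheme}

The operator $B=\omega I-A$ is nonnegative, that is, it maps nonnegative functions to nonnegative functions, and $\|B\|\le\omega$. Expanding in powers of $B$, we see that the operators
\[
e^{-tA}\quad(t\ge0),\qquad S_j:=(jI+\dt A)^{-1}\quad(j\ge1),\qquad R:=S_1
\]
are nonnegative, with $\|e^{-tA}\|\le1$ and $\|S_j\|\le1/j$.

The monolithic backward Euler scheme starts from $U^0=u^0$ and determines $U^n$, $\Lambda^n$ from
\begin{equation}\label{mono}
d_tU^n+AU^n=f^n+\Lambda^n,\qquad U^n\ge0,\quad\Lambda^n\ge0,\quad U^n\Lambda^n=0.
\end{equation}
It is well defined, since $U^n$ is the fixed point of the contraction $v\mapsto(1+\dt\,\omega)^{-1}(U^{n-1}+\dt f^n+\dt Bv)^+$. We use the maximum principle in the following standard form.

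\begin{lemma}\label{lem:max}
Let $\eta\ge0$ and let $w$ be a grid function. If at every node $w\le\eta$ or $(I+\dt A)w\le\eta$, then $w\le\eta$ everywhere.
\end{lemma}
\begin{proof}
Let $M=\|w^+\|$. At every node, $w\le\eta$ or $(1+\dt\,\omega)w\le\eta+\dt\,\omega M$. Hence $M\le\eta$ or $(1+\dt\,\omega)M\le\eta+\dt\,\omega M$, and the second alternative also gives $M\le\eta$.
\end{proof}

\section{The numerical scheme}

The Ikonen--Toivanen scheme starts from $u^0$ and $\lambda^0=0$. For $n=1,\dots,N$ it performs two steps.
\begin{itemize}
\item \textbf{Step 1: The linear sub-problem.} Find $\ut^n$ such that
\begin{equation}\label{step1}
\frac{\ut^n-u^{n-1}}{\dt}+A\ut^n=f^n+\lambda^{n-1}.
\end{equation}
\item \textbf{Step 2: The constraint sub-problem.} Find $u^n$ and $\lambda^n$ such that
\begin{equation}\label{step2}
\frac{u^n-\ut^n}{\dt}=\lambda^n-\lambda^{n-1},\qquad u^n\ge0,\quad\lambda^n\ge0,\quad u^n\lambda^n=0.
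\end{equation}
\end{itemize}
Step 2 has the explicit solution $u^n=(\ut^n-\dt\lambda^{n-1})^+$, $\dt\lambda^n=(\ut^n-\dt\lambda^{n-1})^-$.

\subsection{Comparison with the kinematically coupled $\beta$-scheme}

Adding \eqref{step1} and \eqref{step2}, we obtain
\begin{equation}\label{perturbed}
d_tu^n+A\ut^n=f^n+\lambda^n,\qquad \ut^n=u^n-\dt(\lambda^n-\lambda^{n-1}).
\end{equation}
This differs from \eqref{mono} only through the mismatch between $\ut^n$ and $u^n$, which is an increment of the constraint force. In \cite[Section 3.1]{BM} the $\beta$-scheme with $\beta=1$ is written in the same way. There, the two structure velocities differ by an increment of the fluid stress, multiplied by $\dt$ and divided by the inertia of the wall.

In \cite[Section 4]{BM} the increment is paired with the stress itself, which produces a telescoping sum of squared norms. The subsequent error analysis uses a square integrable time derivative of the stress. Since $\lambda$ has no such derivative in the limit $h\to0$, we need a stronger form of stability. We derive it from the equation obtained by eliminating $\ut^n$ from \eqref{perturbed}:
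\begin{equation}\label{key}
\lambda^n+\dt A(\lambda^n-\lambda^{n-1})=d_tu^n+Au^n-f^n.
\end{equation}

\section{Stability analysis}

From now on $a\lesssim a'$ means $a\le Ca'$ with an absolute constant $C$. We write $H_n=\sum_{j=1}^n1/j$, so that $H_N\lesssim\log N$.

At a node where $\Lambda^n>0$ we have $U^n=0$, and therefore $d_tU^n\le0$ and $AU^n\le0$. This gives
\begin{equation}\label{LS}
0\le\Lambda^n\le(f^n)^-,
\end{equation}
a discrete form of the Lewy--Stampacchia inequality \cite{LS}. For the splitting this argument fails, because the second term in \eqref{key} has no sign. The next theorem shows that at most a logarithm is lost.

\begin{theorem}\label{thm:stab}
For every $\dt>0$ and $1\le n\le N$, the solution of \eqref{step1}--\eqref{step2} satisfies
\begin{equation}\label{stab1}
0\le\lambda^n\le\sum_{j=1}^nS_j(f^{n+1-j})^-\le H_nb,
\end{equation}
and
\begin{equation}\label{stab2}
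\|u^n+\dt\lambda^n\|\le\|u^0\|+\dt\sum_{k=1}^n\|(f^k)^+\|+\dt H_nb.
\end{equation}
\end{theorem}
\begin{proof}
Fix $n$. For $1\le k\le n$ put $j=n+1-k$, and apply $S_j$ to equation \eqref{key} at level $k$. Since $\dt S_jA=I-jS_j$, we get
\begin{equation}\label{res}
\lambda^k-\lambda^{k-1}-(j-1)S_j\lambda^k+jS_j\lambda^{k-1}
=\frac{1}{\dt}\Big(u^k-(j-1)S_ju^k-S_ju^{k-1}\Big)-S_jf^k.
\end{equation}
The right-hand side is at most $u^k/\dt+S_j(f^k)^-$, because $S_j$, $u^k$ and $u^{k-1}$ are nonnegative. Define the grid functions
\[
\mathcal E^k=\lambda^k-(n-k)S_{n-k}\lambda^k\quad(0\le k<n),\qquad\mathcal E^n=\lambda^n,
\]
and note that $\mathcal E^k\le\lambda^k$. For $j=1$ the left-hand side of \eqref{res} equals $\mathcal E^k-\mathcal E^{k-1}$. For $j\ge2$ it equals
\[
\mathcal E^k-\mathcal E^{k-1}+(j-1)(S_{j-1}-S_j)\lambda^k,
\]
and the last term is nonnegative by the resolvent identity $S_{j-1}-S_j=S_{j-1}S_j$. Therefore
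\begin{equation}\label{tele}
\mathcal E^k-\mathcal E^{k-1}\le\frac{u^k}{\dt}+S_{n+1-k}(f^k)^-,\qquad1\le k\le n.
\end{equation}
Fix a node $x$, and let $m\le n$ be the largest index with $\lambda^m(x)=0$. It exists because $\lambda^0=0$. For $m<k\le n$ we have $\lambda^k(x)>0$, hence $u^k(x)=0$. Summing \eqref{tele} at $x$ over these $k$ and using $\mathcal E^m(x)\le0$, we obtain
\[
\lambda^n(x)\le\sum_{k=m+1}^n\big(S_{n+1-k}(f^k)^-\big)(x).
\]
The terms with $k\le m$ are nonnegative and $\|S_j\|\le1/j$, so \eqref{stab1} follows.

Next, set $a^n=u^n+\dt\lambda^n\ge0$. Where $\lambda^n>0$ we have $a^n=\dt\lambda^n$. Where $\lambda^n=0$ we have $a^n=\ut^n-\dt\lambda^{n-1}\le\ut^n$. By \eqref{step1}, $\ut^n=R(a^{n-1}+\dt f^n)$, and thus
\begin{equation}\label{sub}
a^n\le\max\big(R(a^{n-1}+\dt f^n),\ \dt H_nb\big).
\end{equation}
Estimate \eqref{stab2} follows by induction.
\end{proof}

\section{Error analysis}

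We now compare the split solution with the monolithic one. An upper bound for $u^n-U^n$ follows from \eqref{sub}. For the lower bound, we show that the multiplier acts on the solution through the operator $2R-I$. This operator need not be nonnegative. It is, however, the Crank--Nicolson approximation of the nonnegative operator $e^{-2\dt A}$, and the effect of the difference is summable over the time steps.

\begin{theorem}\label{thm:main}
Let $A$ be of the form \eqref{A}, let $u^0\ge0$, and let $\dt>0$ be arbitrary. The solutions of \eqref{step1}--\eqref{step2} and \eqref{mono} satisfy
\begin{equation}\label{main}
\max_{1\le n\le N}\big(\|u^n-U^n\|+\|\ut^n-U^n\|\big)\lesssim b\,\dt\log N.
\end{equation}
\end{theorem}
\begin{proof}
Set $\ell=\dt H_Nb$. By Theorem~\ref{thm:stab}, $0\le\dt\lambda^n\le\ell$. In particular $\|\ut^n-u^n\|\le\ell$, so it suffices to estimate $u^n-U^n$.

\emph{Upper bound.} We claim that $a^n\le U^n+\ell$. This holds for $n=0$. If it holds for $n-1$, then
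\[
R(a^{n-1}+\dt f^n)\le R(U^{n-1}+\dt f^n+\dt\Lambda^n)+\ell=U^n+\ell.
\]
Since $U^n\ge0$, the claim for $n$ follows from \eqref{sub}. Hence $u^n-U^n\le\ell$.

\emph{Lower bound.} Let $z^n=u^n-\dt\lambda^n$, so that $-\ell\le z^n\le u^n$. By \eqref{step2}, $z^n=\ut^n-\dt\lambda^{n-1}$, and \eqref{step1} gives
\[
z^n=R(z^{n-1}+\dt f^n)+\dt(2R-I)\lambda^{n-1},\qquad z^0=u^0.
\]
Define a comparison sequence by $v^0=u^0$ and
\[
\tilde v^n=R(v^{n-1}+\dt f^n),\qquad v^n=\tilde v^n+\dt\,e^{-2\dt A}\lambda^{n-1}.
\]
Then $v^n\ge\tilde v^n$, and
\[
z^n-v^n=\dt\sum_{i=0}^{n-1}R^i\big(2R-I-e^{-2\dt A}\big)\lambda^{n-1-i}.
\]
By Lemma~\ref{lem:CN} below, $\|z^n-v^n\|\le c_0\ell$. It follows that $v^n\ge-(1+c_0)\ell$ for all $n$. Since $\dt f^n\ge-\ell$, we also have
\[
\tilde v^n\ge-\eta,\qquad\eta:=(2+c_0)\ell.
\]
We claim that $U^n-v^n\le\eta$. This holds for $n=0$. Assume it for $n-1$, and let $w=U^n-\tilde v^n$. Where $U^n=0$ we have $w\le\eta$. At all other nodes $\Lambda^n=0$, so
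\[
(I+\dt A)w=U^{n-1}-v^{n-1}\le\eta
\]
there. Lemma~\ref{lem:max} gives $w\le\eta$, and the claim follows from $v^n\ge\tilde v^n$. Finally,
\[
U^n-u^n\le(U^n-v^n)+(v^n-z^n)\le(2+2c_0)\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:CN}
There is an absolute constant $c_0$ such that
\[
\sum_{i=0}^\infty\big\|R^i\big(2R-I-e^{-2\dt A}\big)\big\|\le c_0.
\]
\end{lemma}
\begin{proof}
Every term is at most $4$. Let $Z=\dt A$. Two integrations by parts give
\[
2R-I-e^{-2Z}=R\big[(I-Z)-(I+Z)e^{-2Z}\big]=-\frac12RZ^3\int_0^2s(2-s)e^{-sZ}\,ds.
\]
Hence the $i$th term is at most $\frac23\|Z^3R^{i+1}\|$. For $k\ge1$ let $\gamma_k(s)=s^ke^{-s}/k!$. Then
\[
R^{k+1}=\int_0^\infty\gamma_k(s)e^{-sZ}\,ds,\qquad ZR^{k+1}=\int_0^\infty\gamma_k'(s)e^{-sZ}\,ds.
\]
The function $\gamma_k$ increases on $[0,k]$ and decreases afterwards. Since $k!\ge\sqrt{2\pi k}\,k^ke^{-k}$,
\[
\|ZR^{k+1}\|\le\int_0^\infty|\gamma_k'|\,ds=2\gamma_k(k)\le k^{-1/2}.
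\]
For $i\ge5$ choose $k=\lfloor(i+1)/3\rfloor-1$. Then $\|Z^3R^{i+1}\|\le\|ZR^{k+1}\|^3\le k^{-3/2}$, which is summable in $i$.
\end{proof}

\section{American options and other extensions}

In the first two subsections we assume \eqref{amer}. Thus $f$ does not depend on time and $b=\|(Ag)^+\|$.

\subsection{The splitting error in the energy norm}

We first combine Theorem~\ref{thm:stab} with the telescoping of squared norms used in \cite{BM}; see \cite{HH,ChenShen} for related energy arguments. For a monotone discretization, the result replaces the bracket in \eqref{known} by an explicit function of the data.

\begin{theorem}\label{thm:energy}
Assume \eqref{amer} and let $\mathcal X$ be finite. Let $(v,w)=\sum_x\mu_xv(x)w(x)$, $\mu_x>0$, be an inner product with norm $|\cdot|$ such that $(Av,v)\ge0$ for all $v$. Then $e^n=u^n-U^n$ and $\et^n=\ut^n-U^n$ satisfy
\[
|e^N|^2+\dt^2|\lambda^N-\Lambda^N|^2+2\dt\sum_{n=1}^N(A\et^n,\et^n)\le(1+2H_N)\,\dt^2\,|(Ag)^+|^2.
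\]
\end{theorem}
\begin{proof}
We first check that $U^n$ is nondecreasing and $\Lambda^n$ is nonincreasing in $n$. Clearly $U^1\ge U^0$. Suppose $U^n\ge U^{n-1}$, and let $w=U^n-U^{n+1}$. Where $w>0$ we have $\Lambda^n=0$, so
\[
(I+\dt A)w=U^{n-1}-U^n-\dt\Lambda^{n+1}\le0
\]
there. Lemma~\ref{lem:max} gives $U^{n+1}\ge U^n$. Next, if $n\ge1$ and $\Lambda^{n+1}(x)>0$, then $U^{n+1}$, $U^n$ and $U^{n-1}$ vanish at $x$. Therefore $(\Lambda^{n+1}-\Lambda^n)(x)=(A(U^{n+1}-U^n))(x)\le0$. This proves $\Lambda^{n+1}\le\Lambda^n$.

With $\psi^n=\lambda^{n-1}-\Lambda^n$, the error equations are
\[
\et^n-e^{n-1}+\dt A\et^n=\dt\,\psi^n,\qquad e^n-\dt(\lambda^n-\Lambda^n)=\et^n-\dt\,\psi^n.
\]
We test the first with $2\et^n$ and take the squared norm of the second. By complementarity, $(e^n,\lambda^n-\Lambda^n)\le0$. Adding the two results, we obtain
\[
|e^n|^2+\dt^2|\lambda^n-\Lambda^n|^2+2\dt(A\et^n,\et^n)\le|e^{n-1}|^2+\dt^2|\psi^n|^2.
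\]
Here $\psi^1=-\Lambda^1$, and for $n\ge2$
\[
|\psi^n|^2=|\lambda^{n-1}-\Lambda^{n-1}|^2+|\Lambda^n|^2-|\Lambda^{n-1}|^2+2(\lambda^{n-1},\Lambda^{n-1}-\Lambda^n).
\]
After summation, the left-hand side of the asserted estimate is at most
\begin{equation}\label{ensum}
\dt^2|\Lambda^N|^2+2\dt^2\sum_{n=2}^N(\lambda^{n-1},\Lambda^{n-1}-\Lambda^n).
\end{equation}
By \eqref{stab1}, every $\lambda^{n-1}$ is bounded by the single function $\lambda^*=\sum_{j=1}^NS_jf^-$. Since $(Av,v)\ge0$, we have $|S_jv|\le|v|/j$, so $|\lambda^*|\le H_N|f^-|$. The differences $\Lambda^{n-1}-\Lambda^n$ are nonnegative, and by \eqref{LS} their sum is at most $f^-$. Hence the sum in \eqref{ensum} is at most $(\lambda^*,f^-)\le H_N|f^-|^2$. Finally, $|\Lambda^N|\le|f^-|$ by \eqref{LS}.
\end{proof}

\subsection{The total error in time}

Under \eqref{amer}, the solution of \eqref{obst} is given for all $t\ge0$ by the Lipschitz differential equation
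\[
u'=(f-Au)^+,\qquad u(0)=0,\qquad\lambda=(f-Au)^-.
\]
Indeed, $w=f-Au$ satisfies $w'=-Aw^+\ge-\omega w^+$. At each node, $w$ is therefore nondecreasing while it is nonpositive, and it remains positive once it is positive. This shows that
\begin{equation}\label{exact}
0\le\lambda(t)\le f^-,\qquad\lambda(t)(x)>0\ \Longrightarrow\ u(s)(x)=0\text{ for all }s\le t.
\end{equation}

We assume that the discretization is parabolic, in the sense that for some $K\ge1$
\begin{equation}\label{anal}
\|Ae^{-tA}\|\le K/t,\qquad0<t\le T.
\end{equation}
Writing $A^ke^{-sA}=(Ae^{-sA/k})^k$, we then have
\begin{equation}\label{analk}
\|A^ke^{-sA}\|\le(kK/s)^k,\qquad0<s\le kT.
\end{equation}
The monolithic scheme \eqref{mono} corresponds to Carr's randomization of the maturity \cite{Carr,BET}. For the binomial approximation of the put on one asset, first order up to logarithms was proved by Lamberton \cite{Lam}. The following estimate requires no information about the exercise region.

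\begin{theorem}\label{thm:total}
Assume \eqref{amer} and \eqref{anal}. Then, for $1\le n\le N$,
\[
\|u^n-u(t_n)\|+\|U^n-u(t_n)\|\lesssim K^2\Big(\frac{\|g\|}{n}+b\,\dt\log^4N\Big).
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to estimate $U^n-u(t_n)$. We use the usual decomposition into a European part and an early exercise premium:
\begin{align*}
u(t)&=\varphi(t)+\pi(t),&\varphi(t)&=e^{-tA}g-g,&\pi(t)&=\int_0^te^{-(t-s)A}\lambda(s)\,ds,\\
U^n&=\varphi^n+\pi^n,&\varphi^n&=R^ng-g,&\pi^n&=R(\pi^{n-1}+\dt\Lambda^n),\quad\pi^0=0.
\end{align*}
The solutions and the premiums are nonnegative, so
\begin{equation}\label{prem}
\pi(t)\ge\varphi(t)^-,\qquad\pi^n\ge(\varphi^n)^-.
\end{equation}
By Lemmas~\ref{lem:euler} and~\ref{lem:neg} below, $\|\varphi^n-\varphi(t_n)\|\le10K^2\|g\|/n$ and
\[
\eta_1:=\max_{n\le N}\|(\varphi^n)^--\varphi(t_n)^-\|\lesssim K^2b\,\dt\log^4N+\|g\|/N.
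\]

Define $\bar\lambda^n=\dt^{-1}\int_{t_n}^{t_{n+1}}\lambda\,ds$, $y^0=0$ and $y^n=R(y^{n-1}+\dt\bar\lambda^n)$. Then
\[
y^n-\pi(t_n)=\sum_{j=1}^{n-1}\int_{t_j}^{t_{j+1}}\big(R^{n+1-j}-e^{-(t_n-s)A}\big)\lambda(s)\,ds
+\dt R\bar\lambda^n-\int_0^{\dt}e^{-(t_n-s)A}\lambda(s)\,ds.
\]
In the $j$th integral, $t_n-s\in[t_{i-2},t_{i-1}]$ with $i=n+1-j$. By Lemma~\ref{lem:euler} and \eqref{anal}, the operator in brackets has norm $\lesssim K^2/i$; for $i=2$ we use the trivial bound $2$. Since $\|\lambda(s)\|\le b$,
\[
\eta_2:=\max_{n\le N}\|y^n-\pi(t_n)\|\lesssim K^2b\,\dt\log N.
\]

We prove by induction that $\|\pi^n-y^n\|\le\eta:=\eta_1+\eta_2$, starting from
\[
(I+\dt A)(\pi^n-y^n)=\pi^{n-1}-y^{n-1}+\dt(\Lambda^n-\bar\lambda^n).
\]
Where $\Lambda^n=0$, the right-hand side is at most $\eta$. Where $\Lambda^n>0$ we have $U^n=0$, and \eqref{prem} gives
\[
\pi^n=-\varphi^n\le\varphi(t_n)^-+\eta_1\le\pi(t_n)+\eta_1\le y^n+\eta.
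\]
Hence $\pi^n-y^n\le\eta$ by Lemma~\ref{lem:max}. Likewise, where $\bar\lambda^n=0$ the right-hand side is at least $-\eta$. Where $\bar\lambda^n>0$ we have $u(t_n)=0$ by \eqref{exact}, and so
\[
y^n\le\pi(t_n)+\eta_2=-\varphi(t_n)+\eta_2\le(\varphi^n)^-+\eta\le\pi^n+\eta.
\]
Lemma~\ref{lem:max} gives $y^n-\pi^n\le\eta$, which completes the induction. We conclude that
\[
\|U^n-u(t_n)\|\le\|\varphi^n-\varphi(t_n)\|+\eta_1+2\eta_2.\qedhere
\]
\end{proof}

In the two lemmas we fix $1\le n\le N$ and write $t=t_n$. Let $\Gamma$ be a sum of $n$ independent exponential random variables with mean $\dt$, so that $R^n=\E e^{-\Gamma A}$. The variable $\xi=(\Gamma-t)/t$ has mean $0$ and variance $1/n$. With $D(s)=e^{-sA}-e^{-tA}+(s-t)Ae^{-tA}$, we have
\begin{equation}\label{D}
R^n-e^{-tA}=\E D(\Gamma),\qquad\|D(\Gamma)\|\le2+K|\xi|.
\end{equation}
The first lemma is the classical error estimate for nonsmooth data.

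\begin{lemma}\label{lem:euler}
Under \eqref{anal}, $\|R^n-e^{-t_nA}\|\le10K^2/n$.
\end{lemma}
\begin{proof}
If $|\xi|\le1/2$, Taylor's formula and \eqref{analk} give $\|D(\Gamma)\|\le8K^2\xi^2$. If $|\xi|>1/2$, then $2+K|\xi|\le10K^2\xi^2$. Now take the expectation.
\end{proof}

The second lemma shows that the European error is small, also at early times, wherever exercise can be optimal.

\begin{lemma}\label{lem:neg}
Under \eqref{amer} and \eqref{anal}, $\|(\varphi^n)^--\varphi(t_n)^-\|\lesssim K^2b\,\dt\log^4N+\|g\|/N$.
\end{lemma}
\begin{proof}
Set
\[
k=\lceil\log_2N\rceil+1\ge2,\qquad\varrho=\frac1{4eK},\qquad\alpha=\frac{2k^2}{\varrho},
\]
so that $\alpha^2\lesssim K^2\log^4N$. Fix a node $x$ and let $F(s)=\varphi(s)(x)+bs$. Then $F(0)=0$ and $F'(s)=(e^{-sA}f)(x)+b\ge0$. Moreover, $\E F(\Gamma)=\varphi^n(x)+bt$. Both negative parts at $x$ therefore lie in $[0,bt]$, which proves the claim if $n<\alpha^2$.

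Let $n\ge\alpha^2$. We may assume that one of the two negative parts is nonzero, so that $F(t)\le bt$ or $\E F(\Gamma)\le bt$. The probability $\Prob(\Gamma\ge t)$ depends only on $n$, is positive, and tends to $1/2$. It is thus bounded below by a positive absolute constant. Since $F$ is nonnegative and nondecreasing, in both cases
\[
0\le F\lesssim bt\quad\text{on }[0,t].
\]

Let $p$ be the Taylor polynomial of $F$ at $t$ of degree $k-1$. By \eqref{analk} and $k^k\le e^kk!$,
\[
|F(s)-p(s)|\le\frac{(\varrho t)^k}{k!}\Big(\frac{2kK}{t}\Big)^k\|g\|\le2^{-k}\|g\|\qquad\text{for }|s-t|\le\varrho t.
\]
Hence $M:=\max_{[t-\varrho t,t]}|p|\lesssim bt+2^{-k}\|g\|$. Markov's inequality \cite[Chapter 4]{DL} states that a polynomial of degree at most $k$ satisfies $\max|p'|\le(2k^2/L)\max|p|$ on an interval of length $L$. Applying it repeatedly, we get $|p^{(i)}(t)|\le(\alpha/t)^iM$.

Put $\theta=\alpha|\xi|$, and note that $(D(s)g)(x)=F(s)-F(t)-F'(t)(s-t)$. For $|\xi|\le\varrho$ we obtain
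\[
|(D(\Gamma)g)(x)|\le M(e^\theta-1-\theta)+2^{-k}\|g\|.
\]
For $|\xi|>\varrho$ we have $\theta>2k^2\ge8$, so $2+K|\xi|\le2+\theta\le e^{\theta/2}\le2^{-k}e^\theta$. Together with \eqref{D}, this shows that in both cases
\[
|(D(\Gamma)g)(x)|\le2M(\cosh\theta-1)+2^{1-k}\|g\|\cosh\theta.
\]
Since $\alpha\le n/2$ and $\alpha^2\le n$,
\[
\E e^{\pm\alpha\xi}=e^{\mp\alpha}(1\mp\alpha/n)^{-n}\le e^{\alpha^2/n}\le1+2\alpha^2/n.
\]
Taking the expectation, we find
\[
|\varphi^n(x)-\varphi(t)(x)|\lesssim M\alpha^2/n+2^{-k}\|g\|\lesssim\alpha^2b\,\dt+\|g\|/N.\qedhere
\]
\end{proof}

\subsection{Explicit treatment of jumps}

In jump-diffusion models the integral term is usually treated explicitly \cite{BH}. Then $f^n$ is replaced by $f^n+\mathcal Ju^{n-1}$ in \eqref{step1} and by $f^n+\mathcal JU^{n-1}$ in \eqref{mono}, where $\mathcal J$ is a bounded nonnegative operator. Estimate \eqref{main} remains valid with the additional factor $e^{T\|\mathcal J\|}$.

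To see this, let $W^n$ solve \eqref{mono} with the forcing $f^n+\mathcal Ju^{n-1}$. The negative part of this forcing is at most $b$, so Theorem~\ref{thm:main} gives $\|u^n-W^n\|+\|\ut^n-W^n\|\le\eta$ with $\eta\lesssim b\,\dt\log N$. By Lemma~\ref{lem:max},
\[
\|W^n-U^n\|\le\|W^{n-1}-U^{n-1}\|+\dt\|\mathcal J\|\big(\eta+\|W^{n-1}-U^{n-1}\|\big).
\]
Hence $\eta+\|W^n-U^n\|\le e^{T\|\mathcal J\|}\eta$.

\section{Examples}

\subsection{The Black--Scholes model with several assets}

In logarithmic prices $x\in\mathbb R^d$, the model has a constant positive definite covariance matrix $\Sigma$, a constant drift $\nu$ and an interest rate $r\ge0$. Every positive definite matrix is a finite positive combination of matrices $ee^T$ with $e\in\mathbb Z^d$ \cite{MW}. Applying this to $\Sigma$ minus a small multiple of the identity, we can write
\[
\Sigma=\sum_e\sigma_e^2ee^T,\qquad\nu=\sum_e\nu_ee,\qquad\sigma_e>0,
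\]
where $e$ runs over a finite set of integer vectors that contains the coordinate vectors. On $\mathcal X=h\mathbb Z^d$, with $(T_ev)(x)=v(x+he)$, central differences give
\[
A=rI+\sum_eA_e,\qquad A_e=p_e(I-T_e)+q_e(I-T_e^{-1}),\qquad p_e,q_e=\frac{\sigma_e^2}{2h^2}\pm\frac{\nu_e}{2h}.
\]
For $h\le h_0$ the weights are positive, and $A$ has the form \eqref{A}.

We verify \eqref{anal}. Expanding the exponential and using the variance of the Poisson distribution, we have
\[
\|(I-T_e^{\pm1})e^{-s(I-T_e^{\pm1})}\|\le\sum_{k\ge0}e^{-s}\frac{s^k}{k!}\Big|1-\frac ks\Big|\le s^{-1/2}.
\]
By symmetry we may suppose $p_e\ge q_e$. Write $A_e=q_e(I-T_e)(I-T_e^{-1})+(p_e-q_e)(I-T_e)$. All shifts commute, and therefore
\[
\|A_ee^{-tA}\|\le\frac{q_e}{t\sqrt{p_eq_e}}+\frac{p_e-q_e}{\sqrt{p_et}}\le\frac1t+\frac{\sqrt2\,|\nu_e|}{\sigma_e\sqrt t}.
\]
Thus $K$ can be chosen independently of $h$.

Consider the basket put $g=(\kappa-\sum_iw_i\exp x_i)^+$, $w_i>0$, or the put on the minimum $g=\max_i(\kappa-\exp x_i)^+$. The difference operator maps $\exp x_i$ to $c_i(h)\exp x_i$, with $c_i(h)$ bounded for $h\le h_0$. By Remark~\ref{rem:kink}, $b\le\kappa(r+\max_i|c_i(h)|)$. Theorems~\ref{thm:main} and~\ref{thm:total} now give
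\[
\max_n\|u^n-U^n\|\le C\dt\log N,\qquad\|u^N-u(T)\|\le C\dt\log^4N,
\]
with $C$ independent of $h$ and $\dt$.

\subsection{Sharpness of the logarithm}

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For infinitely many $N$ and every $\dt>0$, there are a finite set $\mathcal X$, an operator \eqref{A} and data of the form \eqref{amer}, with $b>0$, such that
\[
\|u^N-U^N\|\ge c\,b\,\dt\log N.
\]
\end{theorem}
\begin{proof}
By rescaling $A$, we may take $\dt=1$. We first construct an example with a forcing that depends on time in a special way, and then remove this dependence.

\emph{Step 1: A large multiplier.} Let $Y_k$ be an integer random variable with generating function $(2-\zeta)^{-k}$. It has mean $k$ and variance $2k$. The sequence $w_k^n=\Prob(Y_k<n)$ is a smoothed step:
\begin{equation}\label{smooth}
\sum_{n\ge1}|w_k^n-\mathbf 1_{n>k}|=\E|Y_k-k|\le\sqrt{2k}.
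\end{equation}
Let $Q\ge16$ be an integer, to be fixed as a large absolute constant, and let $J\ge1$. All constants in $\mathcal O(\cdot)$ below are absolute. Set
\[
N_0=4Q^{2J},\qquad N=N_0+1,\qquad m_j=Q^{J+j},\qquad k_j=N_0-3m_j\quad(1\le j\le J).
\]
The nodes are $0,1,\dots,3J$, and block $j$ consists of the nodes $3j-2$, $3j-1$, $3j$. Define
\[
(Av)_0=0,\qquad(Av)_i=m_j(v_i-v_{i-1})\quad\text{for $i$ in block $j$}.
\]
Let $u^0=0$ and $f^n=-3+s^n$, where $s_i^n=w_{k_j}^n$ if $i=3j-2$ and $s_i^n=0$ at the other nodes. Since $f^n<0$, we have $U^n=0$ for $n\le N_0$.

Let $\rho^n$ solve the linear recursion
\[
\rho^n+A(\rho^n-\rho^{n-1})=s^n,\qquad\rho^0=0.
\]
We will show that $\rho^n\le3$ for $n\le N_0$. Since $A$ annihilates constants, \eqref{key} then shows that the split solution is $u^n=0$, $\lambda^n=3-\rho^n$ for $1\le n\le N_0$.

Regard the values at each node as a sequence in $n=1,\dots,N_0$, with the norms $|\cdot|_1$ and $|\cdot|_\infty$. Then $\rho_0=0$ and
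\[
\rho_i=(I-L_j)\rho_{i-1}+L_js_i\quad\text{for $i$ in block $j$},
\]
where $L_j$ is the convolution with the kernel $m_j^l/(1+m_j)^{l+1}$, $l\ge0$. We have $|L_jv|_1\le|v|_1$ and $|L_jv|_\infty\le|v|_1/m_j$. In particular, each factor $I-L_j$ at most doubles the norm $|\cdot|_1$. When a sequence $v$ at the last node of block $j$ is passed through any number of later nodes, it therefore changes in the norm $|\cdot|_\infty$ by at most
\begin{equation}\label{pass}
\sum_{l\ge1}\frac{3\cdot8^l|v|_1}{Q^lm_j}=\mathcal O\Big(\frac{|v|_1}{Qm_j}\Big).
\end{equation}
By linearity, $\rho$ is the sum of the contributions of the $J$ sources. By these bounds and \eqref{smooth}, replacing $w_{k_j}^n$ by $\mathbf 1_{n>k_j}$ changes the $j$th contribution by $\mathcal O(\sqrt{N_0}/m_j)=\mathcal O(Q^{-j})$. The total change is $\mathcal O(1/Q)$.

The contribution of the step $\mathbf 1_{n>k_j}$ vanishes before block $j$, and it vanishes for $n\le k_j$. For $n>k_j$ put $\tau_j=(n-k_j)/m_j\in(0,3]$. In block $j$ the recursion is the backward Euler method, with step $1/m_j$ and zero initial values, for
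\[
\chi_1+\chi_1'=1,\qquad\chi_2+\chi_2'=\chi_1',\qquad\chi_3+\chi_3'=\chi_2'.
\]
The solution of this system is
\[
\chi_1(\tau)=1-e^{-\tau},\qquad\chi_2(\tau)=\tau e^{-\tau},\qquad\chi_3(\tau)=(\tau-\tau^2/2)e^{-\tau}.
\]
These functions are bounded by $1$ in modulus, and $\chi_3(3)<-1/14$. The contribution equals $\chi_l(\tau_j)+\mathcal O(1/m_j)$ at the $l$th node of block $j$. Its norm $|\cdot|_1$ there is $\mathcal O(m_j)$, so by \eqref{pass} it equals $\chi_3(\tau_j)+\mathcal O(1/Q)$ at all later nodes.

Now fix a node in block $p$ and a time $n\le N_0$. Only the indices $j\le p$ with $k_j<n$ contribute. If $j_0$ is the smallest of them, then $N_0-n<3m_{j_0}$, and so
\[
\tau_j=3-(N_0-n)/m_j>3-3/Q\qquad\text{for }j>j_0.
\]
For large $Q$, every contribution with $j_0<j<p$ is therefore at most $-1/20$. At most two contributions remain, and hence $\rho^n\le2+\mathcal O(1/Q)\le3$, as required. At the time $N_0$ and the node $3J$, all $J$ contributions are at most $-1/20$. We conclude that
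\begin{equation}\label{spike}
\lambda^{N_0}_{3J}\ge3+J/20-\mathcal O(1/Q),\qquad0\le\lambda_i^{N_0}=\mathcal O(j)\quad\text{in block }j.
\end{equation}

\emph{Step 2: Release from the obstacle.} Add a constant $F>0$ to the forcing $f^N$ of the last step. If $F$ is large, both $u^N$ and $U^N$ are positive, and the two schemes give
\[
U^N-u^N=\lambda^{N_0}-z,\qquad z=R\lambda^{N_0}\ge0.
\]
Here $z_0=3$, and $m_j(z_i-z_{i-1})\le\lambda_i^{N_0}$ in block $j$. By \eqref{spike}, $z_{3J}\le3+\mathcal O(1/Q)$. Fixing $Q$ large enough, we obtain
\begin{equation}\label{lower}
(U^N-u^N)_{3J}\ge J/30.
\end{equation}

\emph{Step 3: Time-independent data.} For a fixed finite set of nodes and fixed $N$, both solutions depend continuously on the operator and on the forcing. We have $\Prob(Y_k=i)/\Prob(Y_k=i+1)=2(i+1)/(i+k)$, so $w_k^n/w_k^N\to0$ as $k\to\infty$ for every $n<N$. We may thus replace the added forcing $F\mathbf 1_{n=N}$ by $Fw_k^n/w_k^N$, with an arbitrarily small change in \eqref{lower}. Every time-dependent term of the forcing now has the form $aw_k^n$, with $a>0$, at some node $x$.

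For each such term, we delete it and adjoin new nodes $y_1,\dots,y_k$ with
\[
(Av)(y_1)=v(y_1),\quad f(y_1)=a/\varepsilon,\qquad(Av)(y_i)=v(y_i)-v(y_{i-1}),\quad f(y_i)=0\quad(i\ge2).
\]
We also add $\varepsilon(v(x)-v(y_k))$ to $(Av)(x)$. The equations at the new nodes do not involve the old nodes, and their forcing is nonnegative. Both multipliers therefore vanish there, and $\ut^n=u^n=U^n$. The generating function of the common solution at $y_k$ is $(a/\varepsilon)(2-\zeta)^{-k}\zeta/(1-\zeta)$, so this solution is $aw_k^n/\varepsilon$.

The equations at the old nodes are thus the previous ones, apart from the addition of $\varepsilon$ to $r(x)$ for each deleted term. We fix $\varepsilon$ small, and then add a sufficiently small positive multiple of $I$ to $A$. By continuity, the left-hand side of \eqref{lower} remains at least $J/40$. Now $A$ is invertible and $f$ does not depend on time, so $f=-Ag$ for some $g$. Since $b=3$ and $\log N\lesssim J$, the theorem follows.
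\end{proof}

\begin{remark}
The operator in this example is constructed for the purpose. We do not know whether the logarithm in \eqref{main} is needed for the Black--Scholes put, and we do not claim that the logarithmic factors in Theorems~\ref{thm:energy} and~\ref{thm:total} are optimal.
\end{remark}

\section{Conclusions}

Over the class of monotone space discretizations, the splitting error of the backward Euler Ikonen--Toivanen scheme has exact order $\dt\log N$ in the maximum norm. The upper bound holds for every time step and uses no regularity of the multiplier or of the free boundary. It rests on a nodewise version of the telescoping argument for lagged forces, which gives a Lewy--Stampacchia inequality with a logarithmic loss. For American puts on several assets, the computed price converges in time with order one up to logarithms, uniformly in the mesh. Corresponding results for the second-order and ADI versions of the scheme remain open.

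\end{document}
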